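\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Assumptions}{Standing assumptions}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Fc{\mathcal{F}}
\def\Le{L_{\exp}}
\def\Se{\mathbb{S}_{\exp}}
\def\He{\mathbb{H}_{\exp}}
\def\MF{{\rm MF}^r}
\def\eps{\varepsilon}

\title{A shorter tale of a Principal and many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
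\noindent \'Elie, Mastrolia and Possama\"i identified the equilibria of a
continuum of Agents under contract with the solutions of a mean--field BSDE,
and so turned the Principal's problem into the control of a McKean--Vlasov SDE.
We give a short proof of this theorem in their setting, with unbounded efforts
and path--dependent coefficients. It adapts a deviation argument of Sannikov
and needs only textbook stochastic calculus. Dynamic programming, aggregation
of supermartingale systems and BSDE theory are not used. In three places the
published statements need an amendment, which we supply and show by example to
be necessary. We also solve the explicit example of that paper without an HJB
equation when the drift carries no variance penalty, and show that the
published contract can be improved when it does.
\end{abstract}

\section{Introduction}

Steven Landsburg\footnote{\emph{The Armchair Economist}, 1993, Chapter 1.}
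sums up most of economics in four words: ``People respond to incentives.'' An
employer who cannot watch her employees needs to know exactly how they respond.
In the continuous--time models that go back to Holmstr\"om and Milgrom
\cite{HM}, this Principal has two tasks:
\begin{itemize}[leftmargin=*]
\item to find the effort that each contract induces from the Agent;
\item to choose the best contract, given this response.
\end{itemize}
Sannikov \cite{San}, and in greater generality Cvitani\'c, Possama\"i and Touzi
\cite{CPT}, made the second task a control problem by using the Agent's
continuation utility as a state variable. \'Elie, Mastrolia and Possama\"i
\cite{EMP} did the same for a continuum of interacting Agents. Their main result
says that equilibria correspond to solutions of a mean--field backward SDE
\cite[Theorem 3.1]{EMP}, so that the Principal controls a McKean--Vlasov SDE
\cite[Corollary 3.1 and Section 4.1]{EMP}.

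\medskip
Their proof goes through the Agent's value process, an essential supremum
indexed by stopping times. It invokes the dynamic programming principle of
El Karoui and Tan, the aggregation theorem of Dellacherie and Lenglart,
uniqueness for BSDEs with unbounded coefficients, and an integrability theorem
of L\'epingle and M\'emin. The extension by Alvarez, Bayraktar and Ekren
\cite{ABE} refers back to this proof, and Djete \cite{Dje} also uses dynamic
programming for a related statement. Other links between equilibria and BSDEs
are known for bounded actions (Carmona and Lacker \cite{CL}, Possama\"i and
Tangpi \cite{PT}) and for finitely many states (Carmona and Wang \cite{CW}).
For BMO controls, Horst and Sato \cite{HS} derive the sufficiency half from
well--posedness and comparison theorems for BSDEs with stochastic Lipschitz
coefficients.

\medskip
Our proof never introduces the value process. We represent the expected utility
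of one effort $\alpha$ as a stochastic integral, with integrand $Z$. The gain
from switching to $\alpha'$ is then
\begin{equation}\label{eq:intro}
v(\alpha')-v(\alpha)=\E^{\alpha'}\bigg[\int_0^TK_t
\big(h_t(Z_t,\alpha'_t)-h_t(Z_t,\alpha_t)\big)dt\bigg],
\end{equation}
where $h$ is the Hamiltonian and $K$ the discount factor. Both halves of the
theorem are read off from the sign of the integrand. This idea is not ours.
Sannikov \cite[Propositions 1 and 2]{San} used it for one Agent with a compact
set of efforts. It is also the policy improvement step of Howard \cite{How},
and \eqref{eq:intro} is known in reinforcement learning as the performance
difference formula \cite{KL,ZTY}. What we add are three observations that make
it work, at almost no cost, for the unbounded data of \cite{EMP}.
\begin{itemize}[leftmargin=*]
\item By the Cauchy--Schwarz and H\"older inequalities, having all exponential
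moments means the same thing under every probability that an Agent can choose.
\item We need \eqref{eq:intro} only when the integrand has a constant sign.
Monotone convergence then replaces all estimates on $Z$.
\item It is enough to switch to the maximiser of $h$ where it is bounded by
$n$. Such a deviation is automatically admissible.
\end{itemize}
The whole proof is in Appendix \ref{app:main}. It uses no result of \cite{EMP}.
It shows in addition that every best response maximises the Hamiltonian,
without the exponential integrability of $Z$ assumed there.

\medskip
We spell out one convention that is tacit in \cite{EMP}
(Remark \ref{rem:conv}). Our statements also differ from the printed ones in
three places. Appendix \ref{app:counter} shows that the printed version fails
in each of them.
\begin{itemize}[leftmargin=2em]
\item[$(a)$] If the drift grows in the effort with an exponent $\ell<1$, the
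maximiser of the Hamiltonian need not be admissible. (The examples of
\cite{EMP} have $\ell=1$, and its Lemma 2.1 is stated for $\ell>1$.)
\item[$(b)$] The initial continuation utility must be allowed to depend on the
initial output. This possibility is mentioned in a footnote of \cite{EMP} and
adopted in \cite{ABE}.
\item[$(c)$] With several equilibria, participation in one of them does not
imply participation in all of them.
\end{itemize}
Section \ref{sec:model} describes the model, and Sections \ref{sec:game} and
\ref{sec:principal} state the main results. Section \ref{sec:ex} revisits the
explicit example \cite[Theorem 5.1]{EMP} and does not rely on them.

\bigskip
\noindent{\bf Notation.} The horizon is $T>0$, and
$\|x\|_t:=\sup_{s\le t}|x_s|$ for a continuous path $x$. Processes are
progressively measurable, and efforts and integrands are identified when they
agree $dt\otimes d\P$--a.e. A stochastic integrand $Z$ is understood to satisfy
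$\int_0^TZ_t^2dt<\infty$ a.s. The stochastic exponential is $\mathcal E$, and
the constant $C$ may change from line to line.

\section{The mean--field contracting model}\label{sec:model}

\subsection{Probability space and integrability classes}

Let $W$ be a Brownian motion under $\P$, let $\psi$ be an independent real
random variable, and let $(\Fc_t)$ be the augmented filtration that they
generate. We use It\^o's formula, the theorems of Novikov and Girsanov, Doob's
inequality, and martingale representation: every $\P$--martingale is of the
form $N_0+\int_0^\cdot\Gamma_tdW_t$. See \cite{KS} for these.

For a probability $\Q$, let $\Le(\Q)$ be the vector space of random variables
$\zeta$ with $\E^\Q[e^{s|\zeta|}]<\infty$ for all $s>0$. We write
$\Le:=\Le(\P)$ and
\[
\Se:=\big\{Y\text{ continuous}:\ \|Y\|_T\in\Le\big\},\qquad
\He^s:=\Big\{Z:\ \int_0^T|Z_t|^sdt\in\Le\Big\}.
\]
If $N$ is a continuous $\Q$--martingale, Doob's $L^2$ inequality for
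$e^{s|N|}$ gives
\begin{equation}\label{eq:doob}
N_T\in\Le(\Q)\ \Longrightarrow\ \|N\|_T\in\Le(\Q).
\end{equation}

\subsection{Output, coefficients and efforts}

Assume that $\psi\in\Le$. The output $X$ is the unique strong solution, assumed
to exist, of $X_t=\psi+\int_0^t\sigma_s(X)dW_s$, where $|\sigma|$ and
$1/|\sigma|$ are bounded by $M$. Since
$\E[e^{s(X_T-\psi)}]\le e^{s^2M^2T/2}$ for real $s$, we have $X\in\Se$ by
\eqref{eq:doob}. Fix exponents
\[
p\ge1,\quad \eta>1,\quad r>1,\quad 0<\ell\le m,\quad \underline m>\ell-1,
\qquad\text{and set}\quad
\lambda:=\frac{\ell+m}{\underline m+1-\ell},\quad r':=\frac r{r-1}.
\]
An \emph{environment} is a pair $(\mu,q)$, where $\mu$ is a law on continuous
paths and $(q_t)$ is a measurable flow of laws on $\R$, such that
\begin{equation}\label{eq:rho}
\rho_t:=1+\Big(\int\|x\|_t^p\,\mu(dx)\Big)^{1/p}
+\Big(\int|a|^p\,q_t(da)\Big)^{1/p}
\quad\text{belongs to }L^{2\vee\lambda r'}(0,T).
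\end{equation}
It describes the outputs and efforts of the crowd. A \emph{contract}
$(\chi,\xi)$ consists of a payment rate $\chi\ge0$ and an
$\Fc_T$--measurable final payment $\xi$. Efforts take values in a closed set
$A\subset\R$ with bounded boundary, for instance $\R$ or $\R_+$.

The drift $b$, cost $c$, discount rate $k$ and running utility $u_A$ are Borel
maps, non--anticipative in the path. Once the environment and the contract are
fixed, we abbreviate $\sigma_t:=\sigma_t(X)$ and
\begin{gather*}
b_t(a):=b(t,X,\mu,q_t,a),\qquad c_t(a):=c(t,X,\mu,q_t,a),\qquad
k_t:=k(t,X,\mu,q_t),\\
u_t:=u_A(t,X,\mu,q_t,\chi_t),\qquad K_t:=e^{-\int_0^tk_sds},\qquad
h_t(z,a):=zb_t(a)-c_t(a).
\end{gather*}

\begin{Assumptions}
The maps $b$ and $c$ are differentiable in $a$, and the following hold.
\begin{itemize}[leftmargin=2.4em]
\item[{\bf(B)}] $|b_t(a)|\le b^0(\|X\|_t)+C(\rho_t+|a|^\ell)$ and
$|\partial_ab_t(a)|\le C\big(\rho_t+b^1(\|X\|_t)+|a|^{\ell-1}\big)$, where
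$b^0,b^1\ge0$,
\[
\E\Big[\exp\Big(\frac{3\eta}2M^2\int_0^Tb^0(\|X\|_t)^2dt\Big)\Big]<\infty,
\qquad b^1(\|X\|_\cdot)\in\He^s\ \text{ for all }s>0.
\]
\item[{\bf(K)}] $k$ is bounded.
\item[{\bf(C)}] $0\le c_t(a)\le C(\rho_t+\|X\|_t+|a|^{\ell+m})$ and
$|a|^{\underline m}\le C|\partial_ac_t(a)|$.
\item[{\bf(U)}] The terminal utility $U_A$ is concave and non--decreasing,
$u_A$ is non--decreasing in $\chi$, and
$|u_t|\le C(\rho_t+\|X\|_t+\tilde u_A(\chi_t))$ for a concave
$\tilde u_A:\R_+\to\R_+$.
\item[{\bf(H)}] $h_t(z,\cdot)$ has a unique maximiser on $A$, given by a Borel
map $a^\star_t(z)=a^\star(t,X,z,\mu,q_t)$. We write
$H_t(z):=h_t(z,a_t^\star(z))$.
\end{itemize}
\end{Assumptions}

\begin{Remark}\label{rem:conv}
These are the hypotheses of \cite{EMP}, without the monotonicity and convexity
of $c$, which we do not need. Condition \eqref{eq:rho} is implicit there: the
estimates in the proof of \cite[Theorem 3.1]{EMP} absorb $\rho$ into their
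constants, and so treat it as bounded. Some such convention is unavoidable.
Admissibility in \cite{EMP} is required for all $(\mu,q)$ at once, so for the
drift $a+\int a'q_t(da')$ a single flow whose mean is not square integrable
would leave no admissible effort. Any moment that the bounds above do not need
can be deleted from $\rho$.
\end{Remark}

The set $\Ac$ of \emph{admissible efforts} consists of the $A$--valued processes
in $\He^{\ell+m}$. For an effort $\alpha$, put
\[
\theta_t:=\frac{b_t(\alpha_t)}{\sigma_t},\qquad
D:=\mathcal E\Big(\int_0^\cdot\theta_tdW_t\Big),\qquad
d\P^\alpha:=D_T\,d\P,\qquad W^\alpha:=W-\int_0^\cdot\theta_tdt .
\]
The definition in \cite{EMP} also asks that $D_T\in L^{1+\eps}(\P)$. This turns
out to be automatic.

\begin{Lemma}\label{lem:measure}
Let $\alpha\in\Ac$. Then $\P^\alpha$ is a probability equivalent to $\P$, and
$D_T\in L^{1+\eps}(\P)$ for some $\eps>0$ depending only on $\eta$. A random
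variable has moments of all orders under $\P^\alpha$ if and only if it does
under $\P$. In particular, $\Le(\P^\alpha)=\Le$.
\end{Lemma}

Thus $\P^\alpha=\P$ on $\Fc_0$, the process $W^\alpha$ is a
$\P^\alpha$--Brownian motion, and $dX_t=b_t(\alpha_t)dt+\sigma_tdW^\alpha_t$.

\subsection{The game between the Agents}

In a given environment, the effort $\alpha\in\Ac$ gives an Agent the utility
\[
v(\alpha):=\E^\alpha\Big[K_TU_A(\xi)+\int_0^TK_t\big(u_t-c_t(\alpha_t)\big)dt\Big].
\]
By (C), (U) and the inequality $u_t\ge u_A(t,X,\mu,q_t,0)$,
\begin{equation}\label{eq:dom}
\int_0^T\big(u_t^-+c_t(\alpha_t)\big)dt\in\Le .
\end{equation}
So $v(\alpha)\in(-\infty,+\infty]$ is well defined when $U_A(\xi)\in\Le$. We
call the contract \emph{integrable} if both $U_A(\xi)$ and
$\int_0^T\tilde u_A(\chi_t)dt$ lie in $\Le$. To each $\alpha\in\Ac$ we attach
the linear equation
\begin{equation}\label{eq:lin}
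Y_t=U_A(\xi)+\int_t^T\big(h_s(Z_s,\alpha_s)+u_s-k_sY_s\big)ds
-\int_t^TZ_s\sigma_sdW_s,\qquad Y\in\Se .
\end{equation}

\begin{Lemma}\label{lem:lin}
Fix an environment, a contract and $\alpha\in\Ac$.
\begin{itemize}[leftmargin=2em]
\item[$(i)$] Let $(Y,Z)$ solve \eqref{eq:lin}. Let $\alpha'\in\Ac$ be such that
$\Delta_t:=h_t(Z_t,\alpha'_t)-h_t(Z_t,\alpha_t)$ is a.e.\ non--negative, or
a.e.\ non--positive. Then
\begin{equation}\label{eq:gain}
v(\alpha)=\E[Y_0]\qquad\text{and}\qquad
v(\alpha')-v(\alpha)=\E^{\alpha'}\Big[\int_0^TK_t\Delta_tdt\Big].
\end{equation}
\item[$(ii)$] Equation \eqref{eq:lin} has at most one solution. If the contract
is integrable, it has one, and $\int_0^TZ_t^2dt$ has moments of all
orders.\footnote{We never use these moments. They only confirm that our solution
is the one meant in \cite[Definition 2.1]{EMP}.}
\end{itemize}
\end{Lemma}

\begin{Definition}
An \emph{equilibrium} $(\mu,q,\alpha)$ for $(\chi,\xi)$ is an environment
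together with a maximiser $\alpha$ of $v$ over $\Ac$, such that
\begin{equation}\label{eq:fix}
\mu=\P^\alpha\circ X^{-1},\qquad
q_t=\P^\alpha\circ\alpha_t^{-1}\quad\text{for a.e. }t.
\end{equation}
It belongs to $\MF(\chi,\xi)$ if \eqref{eq:lin} has a solution with
$Z\in\He^{\lambda r}$.
\end{Definition}

\subsection{The criterion of the Principal}

The Agents have a reservation utility $R_0$. As in \cite{EMP}, let $\Xi$ be the
set of integrable contracts such that $\MF(\chi,\xi)$ is not empty and
\emph{each} of its elements satisfies $v(\alpha)\ge R_0$. The Principal has an
increasing utility $U_P$ and selects the equilibrium. Her value is
\begin{equation}\label{eq:UP}
U_0^P:=\sup_{(\chi,\xi)\in\Xi}\ \sup_{(\mu,q,\alpha)\in\MF(\chi,\xi)}
\E^\alpha\Big[U_P\Big(X_T-\xi-\int_0^T\chi_tdt\Big)\Big],
\end{equation}
where an undefined expectation counts as $-\infty$. We write $\overline U_0^P$
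for her value when $v(\alpha)\ge R_0$ is required only of the equilibrium that
she selects.

\section{Solving the game: one linear equation is enough}\label{sec:game}

\subsection{Best responses and equilibria}

Formula \eqref{eq:gain} identifies the best responses in any environment.

\begin{Proposition}\label{prop:best}
Let $\alpha\in\Ac$ and let $(Y,Z)$ solve \eqref{eq:lin}. Then $\alpha$
maximises $v$ over $\Ac$ if and only if $\alpha=a^\star(Z)$.
\end{Proposition}

The bounds on $\partial_ab$ and $\partial_ac$ serve only for the next lemma.

\begin{Lemma}\label{lem:adm}
If $\ell\ge1$ and $Z\in\He^{\lambda r}$, then $a^\star(Z)\in\Ac$.
\end{Lemma}

A solution of the \emph{mean--field BSDE} is a pair
$(Y,Z)\in\Se\times\He^{\lambda r}$ together with an environment $(\mu,q)$, such
that
\begin{equation}\label{eq:bsde}
\begin{cases}
\displaystyle Y_t=U_A(\xi)+\int_t^T\big(H_s(Z_s)+u_s-k_sY_s\big)ds
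-\int_t^TZ_s\sigma_sdW_s,\\[0.8em]
\text{\eqref{eq:fix} holds for }\alpha=a^\star(Z).
\end{cases}
\end{equation}

\begin{Theorem}\label{thm:main}
Let $(\chi,\xi)$ be a contract.
\begin{itemize}[leftmargin=2em]
\item[$(i)$] If $(\mu,q,\alpha)\in\MF(\chi,\xi)$, then \eqref{eq:bsde} has a
solution $(Y,Z,\mu,q)$ with $\alpha=a^\star(Z)$. In particular,
\[
U_A(\xi)=Y_0-\int_0^T\big(H_t(Z_t)+u_t-k_tY_t\big)dt+\int_0^TZ_t\sigma_tdW_t .
\]
\item[$(ii)$] Let $(Y,Z,\mu,q)$ solve \eqref{eq:bsde} and put
$\alpha:=a^\star(Z)$. If $\ell\ge1$, then $(\mu,q,\alpha)\in\MF(\chi,\xi)$. If
$\ell<1$, this holds exactly when $\alpha\in\Ac$.
\end{itemize}
In both cases the utility of the Agents at the equilibrium is $\E[Y_0]$.
\end{Theorem}

\subsection{Contracts as terminal values}

We now run the equation forwards. Let $\mathfrak S$ be the set of
\emph{controlled systems} $(Y_0,\chi,Z,\mu,q)$. Here $Y_0$ is
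$\Fc_0$--measurable, $\chi$ is a payment rate with
$\int_0^T\tilde u_A(\chi_t)dt\in\Le$, $Z\in\He^{\lambda r}$, and $(\mu,q)$ is an
environment. With $\alpha:=a^\star(Z)$, they satisfy the McKean--Vlasov SDE
\begin{equation}\label{eq:mkv}
\begin{cases}
dX_t=b(t,X,\mu,q_t,\alpha_t)\,dt+\sigma_t\,dW^\alpha_t,\qquad X_0=\psi,\\[0.3em]
dY_t=\big(k_tY_t+c_t(\alpha_t)-u_t\big)dt+Z_t\sigma_t\,dW_t^\alpha,\\[0.3em]
\mu=\P^\alpha\circ X^{-1},\qquad
q_t=\P^\alpha\circ\alpha_t^{-1}\ \text{ for a.e. }t.
\end{cases}
\end{equation}
We require that $Y\in\Se$, $Y_T\in U_A(\R)$ and $\alpha\in\Ac$, the last
condition being automatic for $\ell\ge1$. Such a system \emph{generates} the
contract $(\chi,\xi)$ if $U_A(\xi)=Y_T$. That contract is then integrable.

\begin{Corollary}\label{cor:xi}
For an integrable contract, $\MF(\chi,\xi)$ is the set of triples
$(\mu,q,a^\star(Z))$ coming from the controlled systems that generate it, and
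the corresponding utility is $\E[Y_0]$. Hence $(\chi,\xi)\in\Xi$ if and only if
some system generates it and every such system has $\E[Y_0]\ge R_0$.
\end{Corollary}

\section{The Principal as controller of a McKean--Vlasov SDE}\label{sec:principal}

Assume that $U_A$ is not constant, and let $U_A^{-1}(y)$ be the least preimage
of $y\in U_A(\R)$. For $S\in\mathfrak S$, set
\[
J(S):=\E^\alpha\Big[U_P\Big(X_T-U_A^{-1}(Y_T)-\int_0^T\chi_tdt\Big)\Big].
\]
Let $\mathfrak S_{\rm all}$ be the set of $S\in\mathfrak S$ such that every
system with the same $(\chi,Y_T)$ has $\E[Y_0]\ge R_0$.

\begin{Theorem}\label{thm:principal}
We have
\[
\overline U_0^P=\sup\big\{J(S):\ S\in\mathfrak S,\ \E[Y_0]\ge R_0\big\},
\qquad U_0^P=\sup\big\{J(S):\ S\in\mathfrak S_{\rm all}\big\}.
\]
The two control problems coincide if, for each contract, all elements of
$\MF(\chi,\xi)$ give the Agents the same utility.
\end{Theorem}

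\begin{proof}
The game depends on $\xi$ only through $U_A(\xi)$, and $U_P$ is increasing. So
the Principal loses nothing by replacing $\xi$ with $U_A^{-1}(U_A(\xi))\le\xi$.
Now apply Corollary \ref{cor:xi}.
\end{proof}

If $\psi$ is constant, then so is $Y_0$, and $\E[Y_0]\ge R_0$ is the constraint
$Y_0\ge R_0$ of \cite[Section 4.1]{EMP}.

\section{The explicit example}\label{sec:ex}

In \cite[Section 5.1]{EMP} both parties are risk neutral, $A=\R_+$, $\sigma$ is
constant, and there is no discounting or running payment. For $n>1$, $c_0>0$ and
$\beta_0,\beta_1,\beta_2,\gamma\ge0$,
\[
c(a)=\frac{c_0a^n}n,\qquad b_t(a)=a+\beta_0X_t+\varphi_t,\qquad
\varphi_t:=\beta_1\bar x_t+\beta_2\bar a_t-\gamma V_t .
\]
Here $\bar x_t$ and $V_t$ are the mean and variance of the output at time $t$
under $\mu$, and $\bar a_t$ is the mean of $q_t$. Our $\beta_0$ is called
$\alpha$ in \cite{EMP}.

Assumption (B) would restrict $\beta_0$ and $T$, so we do not impose it. We
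allow all $(\mu,q)$ with $\varphi\in L^2(0,T)$. We allow any class of efforts
that contains the bounded ones, and on which $\P^\alpha$ is a probability and
the expected cost is finite.\footnote{For bounded $\alpha$, Novikov's criterion
applies conditionally on $\psi$ over short time intervals, so $\P^\alpha$ is a
probability; see \cite[Corollary 3.5.14]{KS}. Under the standing assumptions
$\Ac$ is such a class.} Put $\kappa:=\beta_0+\beta_1$ and
\[
z_t:=(1+\beta_2)e^{\kappa(T-t)},\qquad
\hat a_t:=\Big(\frac{z_t}{c_0}\Big)^{\frac1{n-1}},\qquad
\hat V_t:=e^{2\beta_0t}{\rm Var}(\psi)+\sigma^2\int_0^te^{2\beta_0s}ds .
\]
Let $\hat x$ solve $\hat x'=\kappa\hat x+(1+\beta_2)\hat a-\gamma\hat V$ with
$\hat x_0=\E[\psi]$, and define
\begin{align*}
\xi^\star&:=\delta+\beta_1\int_0^Tz_tX_tdt+(1+\beta_2)\big(X_T-e^{\kappa T}X_0\big),\\
\delta&:=R_0-\int_0^Tz_t\Big(\big(1-\tfrac1n+\beta_2\big)\hat a_t
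+\beta_1\hat x_t-\gamma\hat V_t\Big)dt .
\end{align*}

\begin{Theorem}\label{thm:ex}
The contract $\xi^\star$ has a unique equilibrium, with effort $\hat a$ and
utility $R_0$. At this equilibrium $\xi^\star$ is Gaussian, with mean
$R_0+\int_0^Tc(\hat a_t)dt$ and variance $\sigma^2\int_0^Tz_t^2dt$, and the
expected profit is
\[
e^{\kappa T}\E[\psi]-R_0+\int_0^T\Big(\big(1-\tfrac1n\big)z_t\hat a_t
-\gamma e^{\kappa(T-t)}\hat V_t\Big)dt .
\]
\begin{itemize}[leftmargin=2em]
\item[$(i)$] If $\gamma=0$, then $\xi^\star$ is optimal. For any $\gamma$, it is
optimal among contracts that induce a deterministic effort.
\item[$(ii)$] If $\gamma>0$ and $\psi$ is not constant, another contract in
$\Xi$, also with a unique equilibrium, gives a strictly larger profit.
\end{itemize}
\end{Theorem}

\begin{Remark}
The proof rests on the classical fact that a risk--neutral Agent can be led to
the first--best effort; see \cite{HT} for a recent single--Agent treatment. We
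have recomputed $\delta$ and the parameters of the Gaussian law. In
\cite[Theorem 5.1]{EMP} optimality is asserted for every $\gamma$. However, an
effort that depends on the output changes $V_t$ through
${\rm Cov}(X_t,\alpha_t)$, and this term is missing from Step 1 of that proof.
We do not determine the optimal contract for $\gamma>0$.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Proofs for Sections \ref{sec:model} and \ref{sec:game}}\label{app:main}

\begin{proof}[Proof of Lemma \ref{lem:measure}]
By (B) and $(x+y)^2\le\frac32x^2+3y^2$,
\[
\int_0^T\theta_t^2dt\le\frac32M^2\int_0^Tb^0(\|X\|_t)^2dt
+C\int_0^T\big(\rho_t^2+|\alpha_t|^{2\ell}\big)dt .
\]
The last term is in $\Le$, because $2\ell\le\ell+m$. Put
$L:=\int_0^\cdot\theta_tdW_t$. H\"older's inequality gives
$\E[e^{s\langle L\rangle_T}]<\infty$ for all $s<\eta$, so Novikov's criterion
applies. For real $s$ we have
$D_T^s=\mathcal E(2sL)_T^{1/2}\,e^{(s^2-s/2)\langle L\rangle_T}$, and
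$\E[\mathcal E(2sL)_T]\le1$. By Cauchy--Schwarz,
\[
\E[D_T^s]^2\le\E\big[e^{(2s^2-s)\langle L\rangle_T}\big]<\infty
\qquad\text{whenever }2s^2-s<\eta .
\]
As $\eta>1$, this covers $s=-\frac12$ and some $s=1+\eps$. Finally, for
$\zeta\ge0$, H\"older's inequality gives
\[
\E^\alpha[\zeta]\le\|D_T\|_{L^{1+\eps}(\P)}\|\zeta\|_{L^{1+1/\eps}(\P)},\qquad
\E[\zeta]\le\E^\alpha[\zeta^3]^{1/3}\,\E\big[D_T^{-1/2}\big]^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
For $\alpha'\in\Ac$ we have
$\sigma_tdW_t=\sigma_tdW_t^{\alpha'}+b_t(\alpha'_t)dt$. By the product rule,
the equation in \eqref{eq:lin} is therefore equivalent to $Y_T=U_A(\xi)$
together with
\begin{equation}\label{eq:key}
K_tY_t+\int_0^tK_s\big(u_s-c_s(\alpha'_s)\big)ds
=Y_0+\int_0^tK_s\Delta_sds+\int_0^tK_sZ_s\sigma_sdW_s^{\alpha'}.
\end{equation}

$(i)$ Let $\tau_j:=T\wedge\inf\{t:\int_0^t(Z_s^2+|\Delta_s|+|u_s|)ds\ge j\}$,
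so that a.s.\ $\tau_j=T$ for large $j$. Evaluate \eqref{eq:key} at $\tau_j$ and
take $\P^{\alpha'}$--expectations, which removes the stochastic integral. Let
$j\to\infty$. The terms in $\Delta$ and $u^+$ converge by monotone convergence.
The other terms are dominated by an element of $\Le=\Le(\P^{\alpha'})$, by
\eqref{eq:dom} and $Y\in\Se$. Hence
$v(\alpha')=\E[Y_0]+\E^{\alpha'}[\int_0^TK_t\Delta_tdt]$. The case
$\alpha'=\alpha$ gives $v(\alpha)=\E[Y_0]$.

\smallskip
$(ii)$ We use \eqref{eq:key} with $\alpha'=\alpha$, so that $\Delta=0$. For two
solutions, $K(Y-\tilde Y)$ is a $\P^\alpha$--local martingale with integrable
supremum and terminal value zero. It vanishes, and so does its quadratic
variation. Thus $(Y,Z)=(\tilde Y,\tilde Z)$.

If the contract is integrable, then
$\zeta:=K_TU_A(\xi)+\int_0^TK_t(u_t-c_t(\alpha_t))dt$ lies in
$\Le=\Le(\P^\alpha)$. Set
\[
N_t:=\E^\alpha[\zeta\,|\,\Fc_t]=\E[D_T\zeta\,|\,\Fc_t]\,/\,D_t .
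\]
By martingale representation under $\P$ and It\^o's formula, $N$ is an It\^o
process. Being a $\P^\alpha$--martingale, it has no drift when written in terms
of $W^\alpha$, so $dN_t=\Gamma_tdW_t^\alpha$. Define
\[
Z_t:=\frac{\Gamma_t}{K_t\sigma_t},\qquad
Y_t:=\frac1{K_t}\Big(N_t-\int_0^tK_s\big(u_s-c_s(\alpha_s)\big)ds\Big).
\]
Then \eqref{eq:key} holds and $Y_T=U_A(\xi)$. By \eqref{eq:doob},
$\|N\|_T\in\Le(\P^\alpha)=\Le$, so $Y\in\Se$. The moments of
$\int_0^TZ_t^2dt\le C\langle N\rangle_T$ are finite by the
Burkholder--Davis--Gundy inequality and Lemma \ref{lem:measure}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:best}]
If $\alpha=a^\star(Z)$, then $\Delta\le0$ for every $\alpha'\in\Ac$, and
\eqref{eq:gain} gives $v(\alpha')\le v(\alpha)$.

Conversely, let $\alpha$ be a maximiser and let $n\ge1$. Put
$\alpha':=a^\star(Z)$ on $\{|a^\star(Z)|\le n\}$ and $\alpha':=\alpha$
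elsewhere. Then $|\alpha'|\le n+|\alpha|$, so $\alpha'\in\Ac$. Moreover
$\Delta\ge0$, while $v(\alpha')\le v(\alpha)$. By \eqref{eq:gain} and
$\P^{\alpha'}\sim\P$, we get $\Delta=0$ a.e. The maximiser of $h$ is unique, so
$\alpha=a^\star(Z)$ a.e.\ on $\{|a^\star(Z)|\le n\}$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:adm}]
Write $a:=a^\star_t(Z_t)$ and $B_t:=\rho_t+b^1(\|X\|_t)\ge1$. Choose $a_0\ge1$
such that $[-a_0,a_0]$ contains the boundary of $A$. If $|a|>a_0$, then $a$ is
an interior maximiser. Since $\ell\ge1$, the first--order condition yields
\[
|a|^{\underline m}\le C|\partial_ac_t(a)|=C|Z_t\,\partial_ab_t(a)|
\le C|Z_t|B_t|a|^{\ell-1}.
\]
In all cases, by Young's inequality,
$|a|^{\ell+m}\le C(1+|Z_t|^\lambda B_t^\lambda)
\le C(1+|Z_t|^{\lambda r}+B_t^{\lambda r'})$.
The time integral of the right--hand side is in $\Le$, by the hypothesis on $Z$,
(B) and \eqref{eq:rho}.
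\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
When $\alpha=a^\star(Z)$, equation \eqref{eq:lin} is the first line of
\eqref{eq:bsde}. For $(i)$, take the solution $(Y,Z)$ of \eqref{eq:lin}. It has
$Z\in\He^{\lambda r}$ by the definition of $\MF$, and $\alpha=a^\star(Z)$ by
Proposition \ref{prop:best}. So \eqref{eq:bsde} holds. For $(ii)$, we have
$\alpha\in\Ac$, by Lemma \ref{lem:adm} if $\ell\ge1$ and by hypothesis
otherwise. Then $(Y,Z)$ solves \eqref{eq:lin}, $\alpha$ is a maximiser by
Proposition \ref{prop:best}, and \eqref{eq:fix} is part of \eqref{eq:bsde}. The
utility is $\E[Y_0]$ by \eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xi}]
Substitute $\sigma_tdW_t^\alpha=\sigma_tdW_t-b_t(\alpha_t)dt$ in
\eqref{eq:mkv}. The first line becomes the definition of $X$. The other two,
with $Y_T=U_A(\xi)$, become \eqref{eq:bsde}. Apply Theorem \ref{thm:main}.
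\end{proof}

\subsection{Why the three amendments are needed}\label{app:counter}

In all three examples $A=\R_+$, $\sigma=1$, $k=u_A=0$, $U_A(x)=x$,
$c(a)=a^2/2$ and $\underline m=1$. In the last two, $\ell=m=1$.

\medskip
\noindent$(a)$ \emph{For $\ell<1$, the effort $a^\star(Z)$ can be
inadmissible.} Take $\psi=0$, $m=4-\ell$ and $1<r<2-\ell$. Put
$G_t:=(1+\|X\|_t)^{1/2}$ and $b_t(a):=G_t\tanh(a/G_t)$. The standing assumptions
hold with $b^0(x)=(1+x)^{1/2}$ and $b^1=0$. For $Z:=\cosh^2(1)\,G$, the
first--order condition gives $a^\star(Z)=G$. Since $\lambda r/2=2r/(2-\ell)<2$
and $\|X\|_T$ has Gaussian tails, $Z\in\He^{\lambda r}$. Let
$Y:=\int_0^\cdot Z_tdW_t-\int_0^\cdot H_t(Z_t)dt$. The processes $Z^2$,
$|H(Z)|$ and $b(G)^2$ are bounded by $C(1+\|X\|_T)\in\Le$. The Cauchy--Schwarz
argument of Lemma \ref{lem:measure} and \eqref{eq:doob} then show that
$Y\in\Se$, and that the effort $G$ defines a probability with density in
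$L^2(\P)$. Define $(\mu,q)$ by \eqref{eq:fix}; then $\rho$ is bounded. This
solves \eqref{eq:bsde} with $\xi=Y_T$. However,
$\int_0^TG_t^4dt\ge\frac1T(\int_0^TW_tdt)^2$ is not in $\Le$, so $G\notin\Ac$.

\medskip
\noindent$(b)$ \emph{A constant $Y_0$ can give the wrong value.} Take $b=0$,
$\psi$ not constant and $U_P$ strictly concave. Then $a^\star=0$, and $X$ and
$Y$ are $\P$--martingales. If $Y_0\ge R_0$ is constant, Jensen's inequality
given $\psi$ yields
\[
J(S)\le\E[U_P(\psi-R_0)]<U_P(\E[\psi]-R_0).
\]
The right--hand side is attained by the contract $\chi=0$,
$\xi=X_T-\E[\psi]+R_0$, which is in $\Xi$.

\medskip
\noindent$(c)$ \emph{A system with $Y_0=R_0$ can generate a contract outside
$\Xi$.} Take $\psi=0$ and $b_t(a)=a\int(|a'|\wedge1)\,q_t(da')$. For
$\xi=X_T+R_0-T/2$, both $\alpha\equiv1$ and $\alpha\equiv0$ give equilibria with
$Z\equiv1$. The first has $Y_0=R_0$, and the second has $Y_0=R_0-T/2$.

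\subsection{Proof for Section \ref{sec:ex}}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\textbf{Step 1: the profit at any equilibrium.} We have
\begin{equation}\label{eq:X}
X_t=e^{\beta_0t}\psi+\int_0^te^{\beta_0(t-s)}
\big((\alpha_s+\varphi_s)ds+\sigma dW_s^\alpha\big).
\end{equation}
At an equilibrium, taking expectations gives
\begin{equation}\label{eq:mean}
\bar x'=\kappa\bar x+(1+\beta_2)\bar a-\gamma V,\qquad \bar x_0=\E[\psi].
\end{equation}
Solve this equation and use
$\E^\alpha[\xi]=v(\alpha)+\E^\alpha[\int_0^Tc(\alpha_t)dt]$ to obtain
\begin{equation}\label{eq:profit}
\E^\alpha[X_T-\xi]=e^{\kappa T}\E[\psi]-v(\alpha)
+\int_0^T\Big(\E^\alpha\big[z_t\alpha_t-c(\alpha_t)\big]
-\gamma e^{\kappa(T-t)}V_t\Big)dt .
\end{equation}
The map $a\mapsto z_ta-c(a)$ is maximal at $\hat a_t$, and participation
requires $v(\alpha)\ge R_0$. By \eqref{eq:X}, every deterministic effort has
$V=\hat V$. So the profit in the statement is an upper bound in both cases of
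$(i)$.

\medskip
\noindent\textbf{Step 2: implementing an effort.} Let $a_t=a(t,\psi)\ge0$ be
bounded. By \eqref{eq:X}, the variance $V^a_t$ of $X_t$ under $\P^a$ does not
depend on $\varphi$. Inserting $V=V^a$ and $\bar a_t=\E[a_t]$ in
\eqref{eq:mean} determines $\bar x$, and hence the only $\varphi=\varphi^a$ that
is consistent with the effort $a$. Define
\[
\xi^a:=R_0+\int_0^Tc(a_t)dt
+\int_0^Tc'(a_t)\big(dX_t-(a_t+\beta_0X_t+\varphi^a_t)dt\big).
\]
For any environment and any effort $\alpha$, this contract gives
\[
v(\alpha)=R_0+\int_0^T\E[c'(a_t)](\varphi_t-\varphi_t^a)dt
-\E^\alpha\Big[\int_0^T\big(c(\alpha_t)-c(a_t)-c'(a_t)(\alpha_t-a_t)\big)dt\Big].
\]
By strict convexity of $c$, the unique best response is always $a$. So $\xi^a$
has a unique equilibrium, and its utility is $R_0$. Replacing $T$ by $t$ in the
definition of $\xi^a$ gives a solution $Y\in\Se$ of \eqref{eq:lin} with the
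bounded integrand $Z=c'(a)$. Hence $\xi^a\in\Xi$.

For $a=\hat a$ we have $c'(\hat a)=z$, and integration by parts gives
$\xi^{\hat a}=\xi^\star$. At equilibrium,
$\xi^\star=R_0+\int_0^Tc(\hat a_t)dt+\sigma\int_0^Tz_tdW^{\hat a}_t$. With
Step 1, this proves everything except $(ii)$.

\medskip
\noindent\textbf{Step 3: an improvement when $\gamma>0$.} As $\hat a$ is bounded
away from $0$, Step 2 applies to $a:=\hat a-\eps\tanh\psi$ for small $\eps>0$.
Since $\hat a_t$ is an interior maximiser, $\E[z_ta_t-c(a_t)]$ changes by
$O(\eps^2)$, uniformly in $t$. By \eqref{eq:X},
\[
V_t^a=\hat V_t-2\eps\,{\rm Cov}(\psi,\tanh\psi)\,
e^{\beta_0t}\int_0^te^{\beta_0s}ds+O(\eps^2).
\]
The covariance is positive, because $\tanh$ is strictly increasing and $\psi$ is
not constant. By \eqref{eq:profit}, $\xi^a$ gives a strictly larger profit than
$\xi^\star$ for small $\eps$.
\end{proof}

\end{document}
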